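\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathfrak h}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Which Matrices Come from Random Walk on String Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Tian and Wang extended the Burau representation to string links by a random walk, and proved that the matrix entries are rational functions. We determine exactly which matrices occur: they form an explicit unitary group over a localization of $\Z[t,t^{-1}]$. We then solve the same problem for string links with $m$ colours, which includes the Gassner representation. Here the unitary group is the answer only for $m\le3$. In general the image has index $2^{\binom m4}$, and it is cut out by parity conditions of order five, related to the torsion of the free centre-by-metabelian group. As an application, we show that the output currents of string links are dense.
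\end{abstract}

\maketitle

\section{Where the question comes from: Burau matrices}

The unreduced Burau representation sends the $i$-th generator of the braid group to the identity matrix with the block
$$\begin{pmatrix}1-t&t\\1&0\end{pmatrix}$$
in rows and columns $i,i+1$. Jones \cite{J} read the entries of a product of such matrices as probabilities for a ball which rolls along the braid and may drop to the lower strand at each crossing. Lin, Tian and Wang \cite{LTW} let the ball run on a \emph{string link} $\sigma$, a tangle of $n$ oriented arcs joining $n$ \emph{sources} at the bottom to $n$ \emph{sinks} at the top. The ball may now go round loops. Their Theorems A and B say that the total weight of the paths from a source to a sink is nevertheless a rational function of $t$ and an isotopy invariant. These functions are the entries of the \emph{Burau matrix} $B(\sigma)$. We ask which matrices of rational functions arise in this way.

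Several restrictions are known. Le Dimet \cite{LD} and Kirk, Livingston and Wang \cite{KLW} give a homological construction, which also extends the Gassner representation. By \cite{KLW}, the denominators can be taken to have value $1$ at $t=1$, and the matrices are unitary, as Squier \cite{Sq} had found for braids. We use Bar-Natan's form of unitarity \cite{BN}; see also \cite{V}. Kerler and Wang \cite{KW} compute $B(\sigma)$ from a braid whose partial closure is $\sigma$.

Less is known in the converse direction. Habegger and Lin \cite{HL} realize by string links all automorphisms of a free nilpotent group which conjugate the generators and fix their product. This controls only truncations of the matrices. For braids, describing the image is a problem of Birman \cite{Bi}. Salter \cite{Sa} proved that for $n\geq5$ the image is $(t-1)$-adically dense in a unitary group over $\Z[t,t^{-1}]$, and Lee \cite{Lee} showed that for $n=3$ it is not the whole group. We know of no earlier exact description for string links.

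We use colours from the start. Attach a variable $t_i$ to the $i$-th source and the $i$-th sink. The $t_i$ need not be distinct. Let $m$ be the number of distinct ones, and fix a set $\rho$ of $m$ indices, one of each colour. \emph{Every strand of a string link or braid is required to have the same variable at its two ends.} For $m=1$ this is no restriction, and for $m=n$ it means that the string link is pure.

Let $H\cong\Z^m$ be the group of monomials in these variables, and put
$$\Lambda=\Z[H],\qquad R=\{p/q:\ p,q\in\Lambda,\ q(1)=1\},\qquad h_i=1-t_i .$$
Here $q(1)$ is the value when all variables equal $1$. Let $\h$ be the ideal generated by the $h_i$. A square matrix over $R$ is invertible exactly when its value at $1$ is invertible over $\Z$. A bar inverts all variables, and a star denotes the conjugate transpose.

A walker follows the orientation of a diagram of $\sigma$. On the lower strand of a crossing it goes straight on. On the upper strand of a crossing of sign $\epsilon$, whose lower strand has variable $s$, it goes straight on with weight $s^\epsilon$ or jumps down with weight $1-s^\epsilon$. For an edge $e$, let $f_e$ be the row vector of the total weights of the paths from $e$ to the sinks. At each crossing,
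\begin{equation}\label{walk}
f_{\rm lower,in}=f_{\rm lower,out},\qquad
f_{\rm upper,in}=s^\epsilon f_{\rm upper,out}+(1-s^\epsilon)f_{\rm lower,out},
\end{equation}
and at the sinks the $f_e$ are the standard basis vectors. This system is unitriangular at $1$, so it has a unique solution over $R$. The rows of $B(\sigma)$ are the values at the sources. Stacking string links multiplies their matrices. For $m=1$ we get the matrix of \cite{LTW}. For $m=n$ we get the Gassner matrix of \cite{KLW}, normalized to have row sums $1$.

\section{The image of the representation}

Let $\one$ be the column of ones. Let $\Omega$ be the lower triangular matrix with $\Omega_{ii}=1/\bar h_i$ and $\Omega_{ij}=1$ for $i>j$. We define $\Gamma$ to be the group of $n\times n$ matrices $B$ over $R$ such that:
\begin{enumerate}
\item[(i)] $B\one=\one$;
\item[(ii)] $B\Omega B^*=\Omega$;
\item[(iii)] for some colour-preserving permutation $\pi$ and some monomials $g_j\in H$, the $j$-th column of $B$ is congruent to $g_je_{\pi(j)}$ modulo $h_j$, for every $j$.
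\end{enumerate}
Let $G$ be the set of all matrices $B(\sigma)$.

\begin{thmA}
A matrix $B$ of rational functions of $t$ is the Burau matrix of a string link if and only if its entries lie in $R$, $B\one=\one$, $B\Omega B^*=\Omega$, and $B(1)$ is a permutation matrix. That is, $G=\Gamma$ when $m=1$.
\end{thmA}

With more colours a new condition appears. Let $\Gamma(k)$ consist of the elements of $\Gamma$ congruent to $I$ modulo $\h^k$. For $B\in\Gamma(5)$ and $a<b<c<d$ in $\rho$, expand $\tr B$ in the $h$'s and put
$$\theta_{abcd}(B)=\text{the coefficient of }h_a^2h_bh_ch_d\text{ in }\tr B,\quad\text{modulo }2 .$$
Since $B-I$ is additive modulo $\h^6$, these numbers define a homomorphism $\theta:\Gamma(5)\to(\Z/2)^{\binom m4}$.

\begin{thmB}
For every colouring, $G$ is a normal subgroup of $\Gamma$, and
$$\Gamma/G\cong(\Z/2)^{\binom m4}.$$
More precisely, $\Gamma=G\cdot\Gamma(5)$ and $G\cap\Gamma(5)=\ker\theta$. In particular $G=\Gamma$ if and only if $m\le3$, and whether an element of $\Gamma$ lies in $G$ depends only on its class modulo $\h^6$.
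\end{thmB}

Theorem A is proved in \S3 and Theorem B in \S5. We begin with the necessity of (i)--(iii). This is essentially known, and we include a proof to fix conventions.

\begin{proposition}\label{necessary}
$G\subset\Gamma$.
\end{proposition}

\begin{proof}
Constants solve \eqref{walk}, which gives (i). Modulo $h_j$, a jump onto a strand of colour $t_j$ has weight zero. So the only path that contributes to column $j$ is the strand ending at the $j$-th sink, and its weight is a monomial. This gives (iii).

For a positive crossing with variables $t_1,t_2$ at the bottom,
$$\begin{pmatrix}h_2&t_2\\1&0\end{pmatrix}
\begin{pmatrix}1/\bar h_2&0\\1&1/\bar h_1\end{pmatrix}
\begin{pmatrix}h_2&t_2\\1&0\end{pmatrix}^{\!*}
=\begin{pmatrix}1/\bar h_1&0\\1&1/\bar h_2\end{pmatrix}.$$
Together with (i), this proves (ii) for braids. Any $\sigma$ is obtained from a braid $b$ with more strands by closing the last ones \cite{KW}. Write $B(b)=(B_{ij})_{i,j=1,2}$ in blocks. The matrix $B_{22}(1)$ is nilpotent. Put $Q=B_{12}(I-B_{22})^{-1}$. Then $B(\sigma)=B_{11}+QB_{21}$, so $(I\ \ Q)B(b)=(B(\sigma)\ \ Q)$. Unitarity of $B(b)$ gives
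$$B(\sigma)\Omega B(\sigma)^*+Q\one\one^*B(\sigma)^*+Q\Omega'Q^*=\Omega+Q\one\one^*+Q\Omega'Q^*,$$
where $\Omega'$ is the form of the closed strands. By (i), this is (ii).
\end{proof}

Let $h$ be the column $(h_i)$ and let $D=\operatorname{diag}(h_i)$. Put
$$J_0=\Omega D^*,\qquad J=DJ_0 .$$
Thus $J_0$ is lower unitriangular, with $(J_0)_{ij}=\bar h_j$ for $i>j$, and $J(1)=0$. With $\tau=t_1\cdots t_n$ and $v=(h_1,\,t_1h_2,\,\dots,\,t_1\cdots t_{n-1}h_n)$, one checks that
\begin{equation}\label{ident}
J+J^*=hh^*,\qquad v\one=1-\tau,\qquad v\Omega=-\tau\one^*,\qquad\Omega v^*=\one .
\end{equation}
Any matrix over $R$ whose $j$-th column is congruent to $e_j$ modulo $h_j$, for all $j$, is uniquely of the form
$$B_Z=I-J_0ZD$$
with $Z$ over $R$. Note that $DB_ZD^{-1}=I-JZ$.

\begin{lemma}\label{normal}
$B_Z\in\Gamma$ if and only if
\begin{equation}\label{Zeq}
Zh=0\qquad\text{and}\qquad Z-Z^*+ZJZ^*=0 .
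\end{equation}
In that case $h^*Z=0$ and $B_Z^{-1}=B_{-Z^*}$. Moreover $B_{Z_1}B_{Z_2}=B_{Z_1+Z_2-Z_1JZ_2}$.
\end{lemma}

\begin{proof}
Condition (i) says $Zh=0$, and then $ZJ=-ZJ^*$ by \eqref{ident}. Condition (ii) says that
$$(I-JZ)J(I-JZ)^*-J=J(Z-Z^*+ZJZ^*)J^*$$
vanishes. Multiplying the second equation of \eqref{Zeq} by $h$ gives $(I-ZJ)Z^*h=0$, so $Z^*h=0$. The product formula is immediate, and it gives the inverse.
\end{proof}

For $B\in\Gamma$ with $B(1)=I$, put $b_{ij}=(B_{ij}/h_j)(1)$ for $i\ne j$. These integers add under products. If $B=B(\sigma)$, only paths with a single jump contribute, so $b_{ij}$ is the linking number of strands $i$ and $j$.

\medskip\noindent\emph{Example.}
Let $n=m=4$, $\eta=h_1h_2h_3h_4$ and $p=1+\eta$. By \eqref{ident}, the matrix $\Pi=\one v/(1-\tau)$ is idempotent, fixes $\one$, and satisfies $\Pi\Omega=\Omega\Pi^*$. Hence
\begin{equation}\label{example}
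B=\Pi+\frac{\bar p}{p}\,(I-\Pi)=I+\frac{\bar\tau\eta}{p}\bigl((1-\tau)I-\one v\bigr)
\end{equation}
satisfies (i) and (ii). The second expression shows that it lies in $\Gamma(5)$, and that
$$\tr(B-I)\equiv3\eta\,(h_1+h_2+h_3+h_4)\pmod{\h^6}.$$
So $\theta(B)\neq0$. By Theorem B, this matrix is not the Gassner matrix of any string link.

\section{Surgery on the trivial string link}

We construct string links by surgery along a link with a prescribed equivariant linking matrix. The geometric idea goes back to the realization of Alexander polynomials by Levine \cite{Lev} and Rolfsen \cite{R}.

First we recall the homological meaning of $B(\sigma)$, as in \cite{KLW}. Take the base point of the exterior of $\sigma$ on the boundary, behind the diagram. Let $\varphi$ send each meridian to its variable in $H$. A based loop $y$ has a class $[y]$ in the first homology of the $H$-cover relative to the lifts of the base point, and $[yz]=[y]+\varphi(y)[z]$. We tensor this module with $R$.

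Choose the meridians $x_1,\dots,x_n$ at each end so that $x_1\cdots x_n$ is the boundary loop. The Wirtinger relation at a crossing is $x_{\rm upper,in}=y^\epsilon x_{\rm upper,out}y^{-\epsilon}$, where $y$ is the lower meridian. If each meridian class $[x]$ is formally divided by $1-\varphi(x)$, the resulting linear relations become \eqref{walk}. So the module is free on the top meridians, and the columns of classes at the two ends satisfy
\begin{equation}\label{fox}
x^{\rm bot}=DB(\sigma)D^{-1}\,x^{\rm top}.
\end{equation}

\begin{proposition}\label{surgery}
Let $\Xi$ be a $k\times n$ matrix over $R$ with $\Xi h=0$. Let $W\in GL_k(R)$ satisfy $W-W^*=\Xi J\Xi^*$. Then $B_Z\in G$ for $Z=\Xi^*W^{-1}\Xi$.
\end{proposition}

\begin{proof}
We may change the data without changing $Z$. Replacing $(\Xi,W)$ by $(q\Xi,q\bar qW)$, we make all entries lie in $\Lambda$. The matrix $W(1)$ is symmetric and unimodular. Add two zero rows to $\Xi$ and a block $\operatorname{diag}(1,-1)$ to $W$. Now $W(1)$ is odd and indefinite, so after an integral change of basis it is diagonal with entries $\pm1$.

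\smallskip\noindent\emph{Intersection numbers.}
The exterior of the trivial string link is $\Sigma\times[0,1]$, where $\Sigma$ is a disc with $n$ holes. The relative homology of the $H$-cover $\widetilde\Sigma$ is $\Lambda^n$, with basis $[x_i]$. The classes of closed curves in $\widetilde\Sigma$ are exactly the rows $c$ with $ch=0$. For such a curve put $\langle y,c\rangle=\sum_{g\in H}(y\cdot gc)\,g$. We claim that, for a suitable orientation,
$$\langle y,c\rangle=yJc^*.$$
The loop $x_i$ runs along an arc $\alpha_i$ to the $i$-th hole, round the hole, and back. So $\langle x_i,c\rangle=h_i\langle\alpha_i,c\rangle$. Express $c$ through copies $x_j'$ of the $x_j$, based at a point moved slightly along the boundary towards the side of the $n$-th hole. For $j>i$ the loop $x'_j$ misses $\alpha_i$. For $j=i$ it meets $\alpha_i$ once, before going round its hole. For $j<i$ it meets $\alpha_i$ before and after going round its hole, with opposite signs. Thus $\langle\alpha_i,x'_j\rangle=(J_0)_{ij}$, which proves the claim.

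\smallskip\noindent\emph{Linking numbers.}
Let $c_1,\dots,c_k$ be a framed link in $\Sigma\times[0,1]$ with $\varphi(c_j)=1$. Choose lifts, again called $c_j$, and suppose that their classes are the rows of $\Xi$. Define $\lk(y,c_l)$ like $\langle y,c_l\rangle$, using projections to $\widetilde\Sigma$, but count only the crossings where $gc_l$ lies above $y$. This records the intersections with the translates of $c_l$ as $y$ is pushed vertically to the top. For disjoint closed curves,
$$\lk(y,z)-\overline{\lk(z,y)}=\langle y,z\rangle,$$
since at each crossing one of the two curves is above the other. Let $c_j^+$ be the framing push-off. The \emph{linking matrix} $W_0=(\lk(c_j^+,c_l))$ therefore satisfies $W_0-W_0^*=\Xi J\Xi^*$. Up to an overall sign, $W_0(1)$ is the ordinary linking matrix in the ball.

\smallskip\noindent\emph{Choice of the link.}
Represent the rows of $\Xi$ by closed curves, and choose their crossings so that they form an unlink in the ball. Choose framings so that $W_0(1)=W(1)$. The difference $W-W_0$ is Hermitian and vanishes at $1$. It is therefore a sum of matrices
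\begin{equation}\label{elem}
\pm\bigl((g-1)e_{jl}+(\bar g-1)e_{lj}\bigr),\qquad g\in H,
\end{equation}
where the $e_{jl}$ are matrix units and $j=l$ is allowed.

Given an arc from $c_j$ to $c_l$, we can push a finger of $c_j$ along the arc and through $c_l$, carrying the framing with it. This does not change $\Xi$. It adds $\pm(ge_{jl}+\bar ge_{lj})$ to $W_0$, where the lift of the arc that starts on $c_j$ ends on $gc_l$. Either sign can be obtained by twisting the finger.

Make such a move with $g=1$. It can be undone by a finger move along a short arc. Before undoing it, isotope the short arc in the ball, keeping the link fixed and passing across the strands of the string link, until its group element is the desired $g$. The two moves together add \eqref{elem} to $W_0$, and they do not change the isotopy class of the framed link in the ball. Repeating this, we obtain a $\pm1$-framed unlink with $W_0=W$.

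\smallskip\noindent\emph{Surgery.}
Surgery on this unlink gives back the ball, relative to its boundary, and turns the trivial string link into a string link $\sigma$. Since $\varphi(c_j^+)=1$, the map $\varphi$ extends to the new exterior, where it is the colouring map. Let $\nu$ be the column of classes of suitably oriented meridians of the $c_l$. Push the bottom meridians and the curves $c_j^+$ to the top. The $c_j^+$ bound discs after surgery, so
$$x^{\rm bot}=x^{\rm top}+J\Xi^*\nu,\qquad 0=\Xi\,x^{\rm top}+W\nu .$$
Hence $x^{\rm bot}=(I-J\Xi^*W^{-1}\Xi)\,x^{\rm top}$. By \eqref{fox}, $B(\sigma)=B_Z$.
\end{proof}

For instance, $\Xi=(1,-1)$ and $W=(2-t)$ give the $2\times2$ matrix computed in the Example of \cite{LTW}. The next lemma produces $W$ from $Z$, even when $Z$ is far from invertible.

\begin{lemma}\label{realize}
Let $X$ be a matrix over $\Lambda$ with $Xh=0$, and put $K=XJX^*$. For a square matrix $V$ over $R$, put
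$$E(V)=V-V^*+VKV^*.$$
If $E(V)=0$, then $B_{X^*VX}\in G$.
\end{lemma}

\begin{proof}
By \eqref{ident}, $K$ is skew-Hermitian, and $K(1)=0$. An element $r\in\Lambda$ with $\bar r=-r$ is a sum of terms $(g-1)-(\bar g-1)$. So $K=L-L^*$ for some $L$ with $L(1)=0$. Take
$$\Xi=\begin{pmatrix}X\\VX\end{pmatrix},\qquad
W=\begin{pmatrix}L&I+KV^*\\I&V^*\end{pmatrix}.$$
Then $W(1)$ is unimodular, and
$$W-W^*=\begin{pmatrix}K&KV^*\\VK&V^*-V\end{pmatrix}=\Xi J\Xi^*.$$
Since $(I\ \ V^*)W^{-1}=(0\ \ I)$, we have $\Xi^*W^{-1}\Xi=X^*VX$. Now apply Proposition \ref{surgery}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Necessity is Proposition \ref{necessary}. Let $B\in\Gamma$. After multiplying by the matrix of a braid we may assume $B(1)=I$, so that $B=B_Z$. By Lemma \ref{normal}, the row sums and column sums of $Z$ vanish. Therefore $Z=X^*VX$, where $X$ has rows $e_i-e_n$ for $i<n$, and $V$ is the upper left block of $Z$ of size $n-1$. By \eqref{Zeq}, $X^*E(V)X=0$. The upper left block of this matrix is $E(V)$. So $B\in G$ by Lemma \ref{realize}.
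\end{proof}

\section{A parity condition}

In this section we show that $\theta$ is an obstruction, and that it takes all possible values.

\begin{proposition}\label{parity}
The homomorphism $\theta$ is onto, and it vanishes on $G\cap\Gamma(5)$.
\end{proposition}

We need some facts about the free group $F$ on generators $y_a$, $a\in\rho$. Let $F_k$ be its lower central series. The quotients $\cL_k=F_k/F_{k+1}$ form the free Lie ring $\cL$ on generators $\xi_a$. Write $\ell(a_1\cdots a_k)$ for the coefficient of $\xi_{a_1}\cdots\xi_{a_k}$ in $\ell\in\cL_k$. Let $\partial w\in\Lambda^m$ be the vector of abelianized Fox derivatives of $w\in F$. If $w\in F_k$ has class $\ell$, then modulo $\h^k$ the $a$-th coordinate of $\partial w$ is
$$(\partial\ell)_a=(-1)^{k-1}\sum\ell(a_1\cdots a_{k-1}a)\,h_{a_1}\cdots h_{a_{k-1}} .$$
The kernel of $\ell\mapsto\partial\ell$ is the degree $k$ part $\cL''_k$ of the second derived ideal. Indeed $\partial$ kills $\cL''_k$, and the quotient is spanned by the left-normed brackets with indices $a_1>a_2\le a_3\le\dots\le a_k$, whose derivatives are linearly independent. We have $\cL''_k=0$ for $k\le3$, and $\cL_4''=[\cL_2,\cL_2]$.

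\begin{lemma}\label{lie}
Let $\ell_a\in\cL_k$ satisfy $\sum_a[\ell_a,\xi_a]=0$.
\begin{enumerate}
\item If $k=4$ and all $\ell_a$ lie in $\cL_4''$, then all $\ell_a$ vanish.
\item If $k=5$, then in $\sum_ah_a(\partial\ell_a)_a$ every monomial with at least two odd exponents has an even coefficient.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu(a_1\cdots a_ka)=\ell_a(a_1\cdots a_k)$. The hypothesis says that $\mu$ is invariant under cyclic permutations.

In case (1), $\mu$ is antisymmetric in its first two indices. By cyclic invariance it is totally antisymmetric. But elements of $[\cL_2,\cL_2]$ change sign when the first two indices are exchanged with the next two, and this is an even permutation. So $\mu=0$.

In case (2), the sum is $\sum\mu(a_1a_2a_3a_4aa)\,h_{a_1}h_{a_2}h_{a_3}h_{a_4}h_a$. Lie elements of odd degree are unchanged by reversing words, so
$$\mu(a_1a_2a_3a_4aa)=\mu(aa_4a_3a_2a_1a)=\mu(a_4a_3a_2a_1aa).$$
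The terms thus come in equal pairs, except when $a_1a_2a_3a_4$ is a palindrome. A palindrome gives a monomial with just one odd exponent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parity}]
Fix $a<b<c<d$ in $\rho$. Write the matrix \eqref{example}, in the variables $t_a,t_b,t_c,t_d$, as $B_Z$. The entries of $Z$ lie in $\h^4$. Place $Z$ in rows and columns $a,b,c,d$ of an $n\times n$ matrix, with zeros elsewhere. The corresponding principal submatrix of $J$ is the matrix $J$ for four strands. So \eqref{Zeq} still holds, and $\tr(B_Z-I)=-\tr(JZ)$ is unchanged. This gives an element of $\Gamma(5)$ on which $\theta_{abcd}=1$ and the other coordinates of $\theta$ vanish. Hence $\theta$ is onto.

Now let $B=B(\sigma)\in\Gamma(5)$. Then $\sigma$ is pure and its linking numbers vanish. Its zero-framed longitudes $\lambda_i$ satisfy $\varphi(\lambda_i)=1$ and $x_i^{\rm bot}=\lambda_ix_i^{\rm top}\lambda_i^{-1}$. Write $[\lambda_i]_j$ for the coordinates of $[\lambda_i]$ in the top meridians. By \eqref{fox},
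\begin{equation}\label{long}
B=B_Z,\qquad\bigl([\lambda_i]_j\bigr)=-J_0Z,\qquad\tr(B-I)=\sum_ih_i[\lambda_i]_i .
\end{equation}
The entries of $Z$ lie in $\h^4$. By \eqref{Zeq}, $Z\equiv Z^*$ modulo $\h^5$, and the bar acts trivially on $\h^4/\h^5$. So the matrix $([\lambda_i]_j)$ is symmetric modulo $\h^5$.

By Stallings' theorem \cite{St}, the top meridians identify the nilpotent quotients of the group of $\sigma$ with those of a free group. Represent $\lambda_i$ by a word in the top meridians, modulo the seventh term of the lower central series. Replace each meridian $x_j$ by the generator of $F$ of the same colour, which we denote by $y_j$, and call the result $w_i\in F$. The $k$-th term of the lower central series has classes in $\h^{k-1}R^n$. Hence
$$(\partial w_i)_a\equiv\sum_{j:\,t_j=t_a}[\lambda_i]_j\pmod{\h^6}.$$
In particular $\partial w_i\equiv0$ modulo $\h^4$. It follows that $w_i\in F_4$, with class in $\cL_4''$.

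The boundary loop is the same at the top and the bottom. With $[w,y]=wyw^{-1}y^{-1}$ and $p_i=y_1\cdots y_{i-1}$, this gives
$$\prod_ip_i[w_i,y_i]p_i^{-1}\in F_7 .$$
We compute in the abelian group $F_5/F_7$. Conjugation by $p_i$ changes $[w_i,y_i]$ by an element of the subgroup $\sum_a[\cL_5'',\xi_a]$ of $\cL_6$. Also, $w\mapsto[w,y_a]$ is a homomorphism from $F_4$ to $F_5/F_7$. So if $r_a$ is the product of the $w_i$ of colour $t_a$, then
$$\sum_a[r_a,y_a]\in\sum_a[\cL''_5,\xi_a].$$
Reducing modulo $F_6$ and using Lemma \ref{lie}(1), we find $r_a\in F_5$. We can then alter the class of $r_a$ by an element of $\cL_5''$ to get $\ell_a\in\cL_5$ with
$$\sum_a[\ell_a,\xi_a]=0,\qquad(\partial\ell_a)_a\equiv\sum_{i,j:\,t_i=t_j=t_a}[\lambda_i]_j\pmod{\h^5}.$$
By symmetry, the terms with $i\ne j$ cancel modulo $2$. So by \eqref{long}, the degree five part of $\tr B$ is $\sum_ah_a(\partial\ell_a)_a$ modulo $2$. Lemma \ref{lie}(2) now gives $\theta(B)=0$.
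\end{proof}

\section{Counting the cosets}

It remains to show that there are no other obstructions. Let $d_1,d_2,\dots$ be the matrices of the Koszul complex of the regular sequence $(h_a)_{a\in\rho}$, acting on row vectors. Thus $d_1$ is the column $(h_a)$, and $d_p$ has size $\binom mp\times\binom m{p-1}$, possibly empty. Over $\Lambda$ or $R$ we have the following two facts, and their adjoints.
\begin{enumerate}
\item[(K1)] If $Pd_p=0$, then $P=P'd_{p+1}$ for some $P'$.
\item[(K2)] If $Pd_p\equiv0$ modulo $\h^2$, then $P(1)=0$.
\end{enumerate}
The first is exactness. The second holds because the rows of $d_p$ are linearly independent over $\Z$.

Let $\Phi\in GL_n(\Z)$ have as its first $m$ columns the indicator vectors of the colours, and as its other columns the $e_i$ with $i\notin\rho$. Then $h=\Phi\binom{d_1}{0}$. Put
$$X=(d_2\oplus I_{n-m})\,\Phi^{-1},\qquad Y=(d_3\ \ 0).$$
We have $Xh=0$ and $YX=0$, and every row annihilated by $X$ is a combination of the rows of $Y$. Let $K$ and $E(V)$ be as in Lemma \ref{realize}, for this $X$. Define
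$$\Gamma_0=\{B_Z\in\Gamma:\ Z=X^*VX\text{ for some }V\text{ over }R\}.$$
This is a subgroup by Lemma \ref{normal}. If $B_{X^*VX}\in\Gamma_0$, then \eqref{Zeq} says that $X^*E(V)X=0$. So $E(V)$ has a class $\kappa(V)$ in the abelian group
$$\cK=\frac{\{E:\ E^*=-E,\ X^*EX=0\}}{\{Y^*P-P^*Y\}},$$
where all matrices are over $R$. We need three lemmas.

\begin{lemma}\label{reduce}
Every element of $\Gamma$ is the matrix of a braid times an element of $\Gamma_0$.
\end{lemma}

\begin{lemma}\label{additive}
Let $B_i=B_{X^*V_iX}\in\Gamma_0$ for $i=1,2$. If $\kappa(V_1)+\kappa(V_2)=0$, then $B_1B_2\in G$.
\end{lemma}

\begin{lemma}\label{count}
The group $\cK$ is annihilated by $2$ and has at most $2^{\binom m4}$ elements.
\end{lemma}

\begin{proof}[Proof of Theorem B]
By Lemmas \ref{additive} and \ref{count}, the square of every element of $\Gamma_0$ lies in $G$. So if $B\in G\cap\Gamma_0$, then $B^{-1}=B\cdot(B^{-1})^2\in G$. With Lemma \ref{reduce}, this shows that the monoid $G$ is a group, and that every coset $GB$ meets $\Gamma_0$.

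If $\kappa(V_1)=\kappa(V_2)$, then $B_1B_2$ and $B_2^2$ lie in $G$, and so does $B_1B_2^{-1}$. Hence $[\Gamma:G]\le|\cK|$. Using Proposition \ref{parity}, we get
$$2^{\binom m4}=[\Gamma(5):\ker\theta]\le[\Gamma(5):G\cap\Gamma(5)]\le[\Gamma:G]\le|\cK|\le2^{\binom m4}.$$
Equality holds throughout. Therefore $G\cap\Gamma(5)=\ker\theta$ and $\Gamma=G\cdot\Gamma(5)$.

The trace is invariant under conjugation, so $[\Gamma(5),\Gamma]\subset\ker\theta\subset G$. Thus $G$ is normal, and $\Gamma/G\cong\Gamma(5)/\ker\theta$. The last assertion of the theorem follows from $\Gamma(6)\subset\ker\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduce}]
We multiply $B\in\Gamma$ on the left by braid matrices three times. First we arrange that $B(1)=I$.

For $i\neq j$, the $(i,j)$ entry of (ii), evaluated at $1$, then reads $b_{ij}=b_{ji}$. Pure braids have arbitrary linking numbers, so we can arrange that all $b_{ij}$ vanish. By (i), $B\equiv I$ modulo $\h^2$. The monomial $g_j$ in (iii) must then be a power of $t_j$. So $B=B_Z$ with $Z(1)=0$.

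Write $\Phi^*Z\Phi$ in blocks $Z_{ij}$, where $Z_{11}$ is $m\times m$. Lemma \ref{normal} gives $Z_{i1}d_1=0$ and $d_1^*Z_{1j}=0$. Let $\sum_cz_{abc}h_c$ be the linear part of the $(a,b)$ entry of $Z_{11}$. The equations for $Z_{11}$ show that $z_{abc}$ is alternating, and by Lemma \ref{normal} it adds under products. Take a Borromean pure braid on three strands in $\rho$, that is, a commutator of two standard generators on these strands. By the formula $([\lambda_i]_j)=-J_0Z$ of \eqref{long}, its numbers $z_{abc}$ are its triple linking numbers, up to sign. They form a basic alternating $3$-form. So we can arrange that $z=0$, that is, $Z_{11}\equiv0$ modulo $\h^2$.

By (K1) and (K2), we now have successively
$$Z_{11}=Z'd_2,\quad Z'(1)=0,\qquad d_1^*Z'=Z''d_3,\quad Z''(1)=0 .$$
Thus $Z''=d_1^*P$ for some $P$. Then $d_1^*(Z'-Pd_3)=0$, so $Z'-Pd_3=d_2^*V_{11}$ and $Z_{11}=d_2^*V_{11}d_2$. By (K1) we also have $Z_{21}=V_{21}d_2$ and $Z_{12}=d_2^*V_{12}$. With $V_{22}=Z_{22}$, this says that $Z=X^*VX$.
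\end{proof}

\begin{proof}[Proof of Lemma \ref{additive}]
Put $A=I-V_1K$ and $V=V_1+AV_2$. Then $B_1B_2=B_{X^*VX}$ by Lemma \ref{normal}. Expanding, with $K^*=-K$, gives
$$E(V)=E(V_1)+AE(V_2)A^*.$$
Write $E_2=E(V_2)$. Since $X^*E_2X=0$, we have $KE_2K=0$, and the rows of $X^*E_2$ are combinations of the rows of $Y$. Hence $V_1KE_2=QY$ for some $Q$, and
$$AE_2A^*=E_2-QY+Y^*Q^*.$$
Therefore $\kappa(V)=\kappa(V_1)+\kappa(V_2)=0$, say $E(V)=Y^*P-P^*Y$. Put $V'=V+P^*Y$. Since $YX=0$, we have $X^*V'X=X^*VX$ and $E(V')=0$. Lemma \ref{realize} finishes the proof.
\end{proof}

For the last lemma we use the following result. Gupta \cite{G} discovered this torsion and Kuz'min \cite{Ku} determined it; see also \cite{Sto}.

\begin{quote}
\emph{If $F$ is free of rank $m$, the torsion subgroup of $F''/[F'',F]$ is isomorphic to $H_4(\Z^m;\Z/2)$, and so has order $2^{\binom m4}$.}
\end{quote}

\begin{proof}[Proof of Lemma \ref{count}]
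Write a representative $E$ in blocks. The equation $X^*EX=0$ gives $E_{22}=0$ and $E_{21}d_2=0$. By (K1), we can remove the off-diagonal blocks by subtracting a matrix $Y^*P-P^*Y$. So we may assume that $X=d_2$ and $Y=d_3$.

Call a matrix \emph{null} if it has the form $d_3^*P+Qd_3$. We claim that every skew-Hermitian $E$ with $d_2^*Ed_2=0$ is null, both over $\Lambda$ and over $R$. Regard $E(1)$ as a bilinear form on $\bigwedge^2\Z^m$. The quadratic part of $d_2^*Ed_2=0$ says that $E(1)(y\wedge x,\,z\wedge x)=0$ for all $x,y,z$. So $E(1)$ is alternating in all four vectors, and hence is a symmetric matrix. It is also skew, so $E(1)=0$. By (K1) and (K2),
$$d_2^*E=E'd_3,\quad E'(1)=0,\qquad d_1^*E'=E''d_4,\quad E''(1)=0 .$$
Thus $E''=d_1^*P'$, and then $E'-P'd_4=d_2^*Q$. It follows that $d_2^*(E-Qd_3)=0$, so $E-Qd_3=d_3^*P$. This proves the claim. Consequently
$$2E=E-E^*=d_3^*(P-Q^*)-(P-Q^*)^*d_3,$$
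and $2\cK=0$.

Let $\cK_\Lambda$ be defined like $\cK$, but over $\Lambda$. The module $N=F'/F''$ is $\ker d_1$, so it is the cokernel of $d_3$. As $F'$ is free, $F''/[F'',F']=\bigwedge^2_{\Z}N$, and $F''/[F'',F]$ is the group of $H$-coinvariants of this exterior square. For rows $y,z$ representing elements of $N$, send $y\wedge z$ to the matrix $y^*z$. The matrices $y^*y$ generate the additive group of Hermitian matrices. So we obtain an isomorphism
$$F''/[F'',F]\ \cong\ \frac{\{\text{square matrices of size }\binom m2\text{ over }\Lambda\}}{\{\text{null}\}+\{\text{Hermitian}\}} .$$
Every skew-Hermitian $E$ over $\Lambda$ can be written as $U-U^*$. The class of $U$ in this quotient vanishes exactly when $E$ has the form $d_3^*P-P^*d_3$. Hence $E\mapsto U$ embeds $\cK_\Lambda$ in $F''/[F'',F]$. Since $2\cK_\Lambda=0$, the quoted theorem gives $|\cK_\Lambda|\le2^{\binom m4}$.

Finally, take more than $2^{\binom m4}$ representatives of elements of $\cK$. Multiplication by a common factor $q\bar q$, with $q(1)=1$, makes them all matrices over $\Lambda$. Two of the products agree in $\cK_\Lambda$. Dividing by $q\bar q$, we see that the corresponding two elements agree in $\cK$.
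\end{proof}

\section{Output currents}

Let $m=1$ and $n\ge2$. In \cite{LTW} the row $\one^*B(\sigma)$ of column sums is interpreted, for positive $\sigma$, as the output current of an electrical device. The authors ask whether these functions of $t$ are dense in a suitable function space when all string links are used. We answer this for arbitrary string links, where the current is a rational function and may be negative.

Put $u=(1,t,\dots,t^{n-1})$. Every Burau matrix satisfies $uB=u$ \cite{KW}; this also follows from (i), (ii) and \eqref{ident}.

\begin{thmC}
Let $\Delta\subset(0,1)$ be a compact interval. Every continuous real matrix function $M$ on $\Delta$ with $M\one=\one$ and $uM=u$ is a uniform limit of Burau matrices of string links. Every continuous function $\Delta\to\mathbb R^n$ whose coordinates have sum $n$ is a uniform limit of output currents.
\end{thmC}

\begin{proof}
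Let $X$ have rows $e_i-e_n$, $i<n$. On $\Delta$ the matrix $JX^*$ has rank $n-1$, and $uJX^*=0$ by \eqref{ident}. So $M=I-JX^*V_0X$ for a continuous matrix function $V_0$.

Consider the ring of elements of $R$ with no pole on $\Delta\cup\Delta^{-1}$. It contains $t$ and the functions $k(1-t)^2/(1+l(1-t)^2)$ for integers $k$ and $l\ge0$. These functions approximate every real constant. By the Weierstrass theorem the ring is dense in $C(\Delta\cup\Delta^{-1})$, and so is its ideal of multiples of $1-t$. Given a continuous matrix function on $\Delta$, choose $Q$ over this ideal close to it on $\Delta$ and close to $0$ on $\Delta^{-1}$. Then $Q+Q^*$ is Hermitian, vanishes at $1$, and approximates the given function on $\Delta$.

Choose in this way a Hermitian $S$ close to $V_0$. Write $K=L-L^*$ as in Lemma \ref{realize}, and add a Hermitian matrix to $L$ so that $L$ is arbitrarily small on $\Delta$ and still $L(1)=0$. Then $V=(I+SL)^{-1}S$ has entries in $R$ and is close to $V_0$ on $\Delta$. Moreover
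$$V-V^*=V(L^*-L)V^*=-VKV^*.$$
By Lemma \ref{realize}, $I-JX^*VX$ is a Burau matrix. This proves the first statement.

For the second, let $c$ be the given row function and put $y=(-t,1,0,\dots,0)^{\mathsf T}/(1-t)$. Then $M=I+y(c-\one^*)$ satisfies $M\one=\one$, $uM=u$ and $\one^*M=c$.
\end{proof}

\noindent\emph{Remarks:}

(1) The proof of Theorem B gives a second test for membership in $G$. Different cosets have different classes $\kappa(V)$, and there are as many cosets as classes. So $\kappa(V)$ depends only on the coset. An element $B_{X^*VX}$ of $\Gamma_0$ therefore comes from a string link if and only if $V-V^*+VKV^*=Y^*P-P^*Y$ for some $P$.

(2) For $m=1$, the elements of $\Gamma$ with Laurent polynomial entries form, after transposition, the group of \cite{Sa}. Theorem A realizes this whole group for every $n$, but by string links. It does not decide which of its elements come from braids.

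(3) Our construction gives no control over the signs of crossings. We have not determined which stochastic matrices come from positive string links, nor the closure of their output currents.

\end{document}
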